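\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate,fullpage}
\renewcommand{\thepart}{\Alph{part}}
\makeatletter\@addtoreset{section}{part}\makeatother
\renewcommand{\thesection}{\thepart\arabic{section}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}\newcommand{\QQ}{\mathbf{Q}}\newcommand{\CC}{\mathbf{C}}
\newcommand{\Zp}{\ZZ_p}\newcommand{\Qp}{\QQ_p}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\sD}{\mathscr{D}}\newcommand{\sH}{\mathscr{H}}\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}\newcommand{\sV}{\mathscr{V}}
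\newcommand{\hf}{\mathbf{f}}\newcommand{\hg}{\mathbf{g}}\newcommand{\hh}{\mathbf{h}}
\newcommand{\hj}{\mathbf{j}}\newcommand{\hk}{\mathbf{k}}\newcommand{\bt}{\mathbf{t}}
\newcommand{\uu}{\mathrm{u}}\newcommand{\fc}{\mathfrak{c}}\newcommand{\fo}{\mathfrak{o}}
\newcommand{\one}{\mathbf{1}}\newcommand{\Yb}{\overline{Y}}
\DeclareMathOperator{\Eis}{Eis}\DeclareMathOperator{\BK}{BK}\DeclareMathOperator{\BF}{BF}
\DeclareMathOperator{\EU}{EU}\DeclareMathOperator{\spc}{sp}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tate}{Tate}\DeclareMathOperator{\dlog}{dlog}

\title{Exact formulae for the Eisenstein degeneration of Euler systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
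Loeffler and Rivero showed that Beilinson--Flach, diagonal and Heegner classes have leading terms, at a critical-slope Eisenstein point, proportional to Beilinson--Kato classes, Beilinson--Flach classes and elliptic units. We prove exact identities in all three cases, with no non-criticality, ordinarity or big-image hypothesis. In their setting, we show that the leading term is always the value itself, and that the constant of proportionality is the inverse of an explicit multiple of a Kubota--Leopoldt $L$-value.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Overview}
Let $f=E_{r+2}(\psi,\tau)$ be the Eisenstein series attached to primitive characters of conductors $N_1,N_2$, and let $p$ be an odd prime not dividing $N=N_1N_2$. The critical-slope $p$-stabilisation $f_\beta$ moves in a generically cuspidal family $\hf$. Loeffler and Rivero \cite{LR} discovered that Euler systems attached to $\hf$ degenerate at $f_\beta$: Beilinson--Flach classes to Beilinson--Kato classes, diagonal classes to Beilinson--Flach classes, and Heegner classes to elliptic units.

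Their theorems have the following shape. Let $X$ be a local parameter at the weight $r$. For some $n\ge0$, the larger class is divisible by $X^n$, and the quotient specialises to $C\cdot\log^{[r+1]}$ times the smaller class, for some $C\ne0$. (In the first case the smaller class includes a $p$-adic $L$-function factor.) Neither $n$ nor $C$ is determined. The proofs compare regulators and use bounds for Selmer groups. They require $f$ to be $p$-decent and $f_\beta$ to be non-critical, the latter being a case of an open conjecture on $p$-adic $L$-values. The other families must be ordinary. For diagonal classes they also assume $N=1$ and big image; for Heegner classes, trivial nebentype, class number one and $p$ split.

Here we remove all these hypotheses and determine $n$ and $C$. Let $V(\hf)$ be the part of overconvergent cohomology belonging to the germ of the eigencurve at $f_\beta$; we do not need to know its rank. The three larger classes $\kappa$ have coefficients in its dual $V(\hf)^\vee$. They are recalled in Part B, along with the Beilinson--Kato class $\BK_f$, the Beilinson--Flach class $\BF_f$ and the elliptic-unit class $\EU_f$ formed with the Siegel units of type $(\psi,\tau)$.

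\begin{maintheorem}\label{thm:1}
For every $f$ as above, $V(\hf)/X$ contains an explicit non-zero Hecke eigenvector $\cE_f$ such that evaluation at $\cE_f$, written $\spc\colon V(\hf)^\vee\to L(\psi^{-1})$, satisfies
\begin{enumerate}[(i)]
\item $\spc\kappa(\hf,\hg)=\log^{[r+1]}(\hj)\cdot\BK_f(\hg)$;
\item $\spc\kappa(\hf,\hg,\hh)=\log^{[r+1]}\bigl(\tfrac{r+\hk_2-\hk_3}{2}\bigr)\cdot\BF_f(\hg,\hh)$;
\item $\spc\kappa(\hf,E,\Xi)=\delta^{r+1}\log^{[r+1]}(\Xi)\cdot\EU_f(E,\Xi\Nm^{-r-1})$.
\end{enumerate}
Here $\hg,\hh$ are Coleman families of any tame levels and slopes, $E$ is any CM point, $\Xi$ is a family of characters, and $\delta$ is the explicit discriminant factor of \S\ref{sec:CM}.
\end{maintheorem}

The projection used in \cite{LR} takes values in a line of classical cohomology. We trivialise this line by pairing it with a normalised boundary class (\S\ref{sec:noncrit}), and write $\pr$ for the resulting map to $L(\psi^{-1})$.

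\begin{maintheorem}\label{thm:2}
Suppose, as in \cite{LR}, that $f$ is $p$-decent and $f_\beta$ is non-critical. Then $n=0$ in all three cases, and $\pr=\cL(f)^{-1}\spc$, where
\begin{equation}\label{eq:L}
\cL(f)=-\,r!\;\frac{\psi(-1)G(\psi)G(\bar\tau)G(\bar\chi)}{NN_2}\Bigl(\frac{N_\chi}{N}\Bigr)^{r}\prod_{\ell\mid N}\bigl(1-\bar\chi(\ell)\ell^{r}\bigr)\cdot L_p(\chi\omega^{-r},r+1).
\end{equation}
Here $\chi$ is the primitive character attached to $\psi\tau^{-1}$, $N_\chi$ is its conductor, and $G$ denotes Gauss sums.
\end{maintheorem}

For $N=1$ this reads $\cL(f)=-r!\,\zeta_p(r+1)$. Thus the $L$-value whose non-vanishing is assumed in \cite{LR} is the denominator of their constant.

All three larger classes depend linearly on one class in the \'etale cohomology of $Y_1(N)$. We show that this class specialises to the $(r+1)$-st derivative of the Siegel-unit class of weight $-2-r$. Theorem \ref{thm:1} then follows by integration by parts, which produces the logarithm. No Selmer group or reciprocity law is used, and this removes the obstacle pointed out in \cite[\S C1.2]{LR}.

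We do not prove that $f_\beta$ is always non-critical. Also, $\BK_f(\hg)$ is Kato's cup-product class itself; we do not reprove the reciprocity law expressing it as a multiple of his period-normalised zeta element.

\subsection*{Relation to other work}
The specialisation of Heegner classes at $f_\beta$ was proposed in \cite[\S1.3]{JLZ}. After \cite{LR}, Polo and Rivero studied the degeneration of Kato classes to circular units \cite{PR1}, and analogues in weight one \cite{PR2}. At critical-slope points these papers retain non-criticality and the undetermined constant.

Differentiating an ordinary Eisenstein object of negative weight is the method used by Bella\"iche--Dasgupta \cite{BD} and Steele \cite{St}, following Stevens, to compute the $p$-adic $L$-function of $f_\beta$. We carry their idea from modular symbols to arithmetic \'etale cohomology. The measure attached to Siegel units is due to Kato, Colmez and Kings \cite{Ka,Co,KLZ}, and distributions on primitive vectors come from \cite{GS}. The trilinear kernel of Part B is that of Bertolini--Seveso--Venerucci \cite{BSV}. A description of diagonal classes by pullback also appears in \cite{HKM}. Our proof that $n=0$ adapts the use of the overconvergent Eichler--Shimura map in \cite[\S6]{LZ}.

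\part{The Eisenstein line in overconvergent cohomology}

\section{Notations}

Let $p,\psi,\tau,N_1,N_2,N,\chi$ be as above, and let $r\ge0$ satisfy $\psi\tau(-1)=(-1)^r$. We exclude only $(r,N)=(0,1)$, where there is no Eisenstein series. The form $f_\beta$ has eigenvalue $\psi(\ell)+\ell^{r+1}\tau(\ell)$ at each prime $\ell\ne p$, and $U_p$-eigenvalue $\beta=p^{r+1}\tau(p)$.

Fix $\overline\QQ\subset\overline\QQ_p$, and a large finite extension $L/\Qp$ with integers $\cO$. Fix compatible roots of unity $(\zeta_n)$. We use them to trivialise Tate twists and to define $G(\psi)=\sum_a\psi(a)\zeta_{N_1}^a$. As in \cite{LR}, the Galois character $\psi$ sends geometric Frobenius at $\ell$ to $\psi(\ell)$. With $\omega$ the Teichm\"uller character, $L_p(\chi\omega^k,1-k)=(1-\chi(p)p^{k-1})L(\chi,1-k)$.

Characters $w$ of $\Zp^\times$ are written additively, and $M(w)$ denotes the twist by $w$ composed with the cyclotomic character. If $\dot w$ is the derivative of $w$ at $1$, we put
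\[ \log^{[r+1]}(w)=\dot w(\dot w-1)\cdots(\dot w-r). \]

The curve $Y_1(N)$ classifies pairs $(E,P)$ with $P$ of order $N$. The curve $Y$ classifies $(E,P,C)$ with $C$ a subgroup of order $p$. Curves and number fields are tacitly replaced by their $S$-integral models, for a large finite set $S$, and a bar denotes base change to $\overline\QQ$. For small levels we add an auxiliary level structure and take invariants.

Let $T=T^{(p)}\times\sH$ be the full Tate module of $E$, with $\sH$ its $p$-part. On the Tate curve it has the basis $v_1=(q^{1/n})_n$, $v_2=(\zeta_n)_n$, and we normalise the Weil pairing by $\langle v_1,v_2\rangle=1$. Put $\sP=\sH\smallsetminus p\sH$. For $D\subset E$ of order $p$, let $\sP_D\subset\sP$ consist of the vectors reducing into $D$. On $Y$, put $\sT=\sP\smallsetminus\sP_C$. Write $\lambda_D\colon E\to E/D$ for the quotient by a finite subgroup. If $D$ has order $p$, then $\lambda_D^\vee$ maps the set $\sT$ of $(E/D,E[p]/D)$ bijectively onto $\sP_D$.

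\section{Overconvergent cohomology}

\subsection{Distributions}
Our statements are local on the parameter spaces. We therefore work over $R=\cO[[X_1,\dots,X_e]]$, the power-bounded functions on a small open polydisc, allowing $e=0$. Fix $m\ge1$ such that every character $w$ which occurs has $w(1+p^mt)\in R\langle t\rangle$, the $p$-adic completion of $R[t]$.

Let $A_w$ be the module of functions $\Phi\colon\sP\to R$, homogeneous of degree $w$, such that $\Phi(e_1+p^mte_2)\in R\langle t\rangle$ for every basis $e_1,e_2$ of $\sH$. Its dual $\cD_w=\Hom_R(A_w,R)$ is profinite for the weak topology, and defines an \'etale sheaf. \emph{We always invert $p$ after taking cohomology.} The letter $W$ denotes a finite free $R$-module with continuous Galois action.

Write $\cD_w(\sT)$ for the summand supported on $\sT$, and put $\sD_w=\cD_w(\sT)(-w)$. This is the sheaf of \cite[\S A4]{LR}, apart from the choice of $m$, which does not affect finite-slope cohomology. The Hecke operator at a prime $\ell$ is $\sum_D(\lambda_D^\vee)_*$, summed over subgroups of order $\ell$ meeting $\langle P\rangle+C$ trivially. For $k\ge0$, the map $\mu\mapsto\int v^k\,d\mu$ is the specialisation $\rho_k\colon\sD_k\to\sV_k=(\Sym^k\sH)(-k)\otimes L$.

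\begin{lemma}\label{lem:HS}
Let $Z$ be a modular curve over a number field $F$, and let $\cD$ be $\cD_w$ or $\cD_w(\sT)$. Then
\[ H^1(Z,\cD\otimes W)=H^0\bigl(F,H^1(\overline Z,\cD)\otimes W\bigr), \]
and likewise with compact support.
\end{lemma}

\begin{proof}
The geometric monodromy is open in $\SL_2(\Zp)$. On each disc $\{e_1+p^mte_2\}$ it therefore contains a translation $t\mapsto t+h$ with $h\neq0$. Every polynomial has the form $Q(t+h)-Q(t)$ up to a power of $p$, so an invariant distribution is zero. Thus $H^0(\overline Z,\cD)=0$; also $H^0_c=0$. The Hochschild--Serre sequence gives the result integrally. Inverting $p$ commutes with invariants, because the stabilisers of the $p^ix$ are increasing closed subgroups, and if they cover a profinite group then one of them is the whole group.
\end{proof}

For a class $\uu$ on $Y$ with coefficients in $\cD_w(\sT)\otimes W$, with or without compact support, put $\tilde\uu=p^{-1}\Tr_{Y/Y_1(N)}\uu$. It has coefficients in $\cD_w\otimes W$.

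\begin{lemma}\label{lem:spread}\
\begin{enumerate}[(a)]
\item If $\uu=\uu'|_{\sT}$ for a class $\uu'$ on $Y_1(N)$, then $\tilde\uu=\uu'$.
\item If $U_p\uu=\alpha\uu$ with $\alpha$ invertible, then $\tilde\uu|_{\sT}=\uu$. On the curve classifying $(E,P,D)$ we have
\[ \tilde\uu|_{\sP_D}=\alpha^{-1}(\lambda_D^\vee)_*\,\uu(E/D,\lambda_DP,E[p]/D). \]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), each vector of $\sP$ lies in $\sT$ for exactly $p$ choices of $C$. For (b), Shapiro's lemma identifies the right-hand side with a class $\uu'$ on $Y_1(N)$ having coefficients in $\cD_w\otimes W$. Its restriction to $\sT=\bigsqcup_{D\ne C}\sP_D$ is $\alpha^{-1}U_p\uu=\uu$. Now apply (a).
\end{proof}

\subsection{Differentiation}
For $\Phi\in A_r$ and $x\in\sP$, complete $x$ to a basis $(x,e)$ and set
\[ (\partial\Phi)(x)=\langle x,e\rangle^{-r-1}\,\frac{d^{r+1}}{dt^{r+1}}\Big|_{t=0}\Phi(x+te). \]
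This does not depend on $e$ (Bol's lemma). Invariance under scaling $e$ is clear. Replacing $e$ by $e+sx$ replaces the Taylor monomial $t^i$ by $t^i(1+st)^{r-i}$, which leaves the coefficient of $t^{r+1}$ unchanged.

Thus $\partial\Phi\in p^{-m(r+1)}A_{-2-r}$. If $\gamma$ multiplies the Weil pairing by $d$, the definition gives $\partial(\Phi\circ\gamma)=d^{r+1}(\partial\Phi)\circ\gamma$. So, up to a bounded denominator, the transpose of $\partial$ is a map of sheaves
\[ \Theta\colon\cD_{-2-r}(1)\longrightarrow\cD_r(-r). \]
It preserves supports, satisfies $\rho_r\Theta=0$, and multiplies Hecke eigenvalues at $\ell$ by $\ell^{r+1}$, including for $\ell=p$.

\section{Siegel units}

\subsection{The Eisenstein measure}
For $d$ prime to $6$, let ${}_d\theta_E$ be Kato's function with divisor $d^2(0)-E[d]$. A non-zero torsion section $x$ has a Siegel unit $g_E(x)$, which lies in the units of the base tensored with $\QQ$. We need three facts from \cite[\S\S1.3--1.9]{Ka}, the first two written additively.
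\begin{itemize}
\item[(S1)] $d^2g_E(x)-g_E(dx)={}_d\theta_E(x)$, if $d$ is prime to the order of $x$.
\item[(S2)] $g_{E'}(x')=\sum_{\lambda x=x'}g_E(x)$ for an isogeny $\lambda\colon E\to E'$.
\item[(S3)] On the Tate curve, for $x=q^a\zeta$ with $0<a<1$ and $\zeta$ a root of unity,
\[ g_E(x)=q^{B_2(a)/2}\prod_{i\ge0}(1-q^ix)\prod_{i\ge1}(1-q^ix^{-1}). \]
\end{itemize}
Identify $E_{\mathrm{tors}}$ with $(T\otimes\QQ)/T$. By (S2), the rule $g(v+nT)=g_E(v/n)$ defines a distribution on $(T\otimes\QQ)\smallsetminus\{0\}$. Applying (S2) to $\lambda^\vee$ gives
\begin{equation}\label{eq:isog}
g(\lambda A)=g(A)\qquad\text{for every isogeny }\lambda.
\end{equation}

Let $\phi$ be an $L$-valued Schwartz function on $T^{(p)}\otimes\QQ$, defined over a curve $Y(M)$ of full level $M\geq3$ prime to $p$. Let $Y_s\to Y(M)$ classify a primitive vector $v$ modulo $p^s$. The elements $g(\phi\otimes\one_{v+p^s\sH})\in\cO(Y_s)^\times\otimes L$ are compatible under norms.

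\begin{lemma}
If $\int\phi=0$, these elements have denominators bounded independently of $s$.
\end{lemma}

\begin{proof}
After rescaling and enlarging $M$, we may regard $\phi$ as a function on $T/MT$ with sum zero. It then suffices to bound the denominators of $g_E(x+y)-g_E(x)$, for a fixed non-zero $y\in E[M]$ and all non-zero $x\in E[p^\infty]$.

The line bundle of $M((-y)-(0))$ is trivial on fibres. Its restriction to the zero section is the $M$-th power of the Hodge bundle, whose twelfth power is trivial. Hence $12M((-y)-(0))$ is the divisor of a function $h$. Fix $d>1$ with $d\equiv1\bmod 6Mp$. The functions $({}_d\theta_E(\cdot+y)/{}_d\theta_E)^{12M}$ and $h^{d^2}/[d]^*h$ have the same divisor, so their ratio is a unit $u$ on $Y(M)$. In additive notation, put
\[ H(x)=12M\bigl(g_E(x+y)-g_E(x)\bigr)-h(x)-u/(d^2-1). \]
By (S1), $H(dx)=d^2H(x)$. Since $d^ix=x$ for some $i>0$, we get $H=0$. So $12M(d^2-1)$ is a common denominator.
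\end{proof}

The group $\cO(Y_s)^\times$ has no $p$-torsion, since the constant field is $\QQ(\mu_M)$. The Kummer classes of our elements therefore form a bounded norm-compatible system. By Shapiro's lemma this is a class with coefficients in measures on $\sP$. Integrating functions in $A_w$ gives
\[ \Eis_w(\phi)\in H^1(Y(M),\cD_w(1)). \]
It is linear in $\phi$, compatible with traces, and descends to any curve over which $\phi$ is defined. By \eqref{eq:isog} it is compatible with isogenies. In particular $\Eis_w(\phi(\cdot/d))=d^w\Eis_w(\phi)$ for $p\nmid d$.

If $w\ne-2$ is an integer, the construction thus extends to all $\phi$, with the same properties, by
\begin{equation}\label{eq:extend}
\Eis_w(\phi)=(1-d^{w+2})^{-1}\Eis_w\bigl(\phi-d^2\phi(\cdot/d)\bigr),\qquad d>1,\ p\nmid d.
\end{equation}
The result is independent of $d$, because the dilations commute.

\subsection{The class attached to $f$}
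Given $(E,P)$, choose a basis of $T^{(p)}$ with $\langle e_1,e_2\rangle=1$ and $e_2\equiv P\bmod N$. Put
\[ \phi_P(xe_1+ye_2)=\psi(x/N_2)\,\bar\tau(y), \]
where characters vanish at non-integral arguments. This is independent of the basis. An automorphism of $T^{(p)}$ fixing $P$ multiplies it by $\psi(\det)$. If $N>1$ then $\int\phi_P=0$, and if $N=1$ then $r>0$. So the following always makes sense.

\begin{definition}
Put $\Eis_f=\Eis_{-2-r}(\phi_P)\in H^1(Y_1(N),\cD_{-2-r}(1)\otimes\psi^{-1})$. Let $\cE_f\in H^1(\Yb,\sD_r)$ be the geometric class of $\Theta\Eis_f|_{\sT}$.
\end{definition}

\begin{proposition}\label{prop:hecke}
The class $\cE_f$ has the Hecke eigenvalues of $f_\beta$, and $G_\QQ$ acts on it by $\psi$.
\end{proposition}

\begin{proof}
The Galois action follows from the construction. The diamond operators are covered by $\phi_{dP}=\psi\tau(d)\phi_P$.

For $D$ of prime order $\ell$, let $\phi^D$ be the function attached to $(E/D,\lambda_DP)$, transported by $\lambda_D^\vee$. We claim that for $\ell\ne p$,
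\begin{equation}\label{eq:heckephi}
\textstyle\sum_D\phi^D=\tau(\ell)\phi_P+\ell\psi(\ell)\phi_P(\cdot/\ell).
\end{equation}
If $\ell\nmid N$, then $\phi^D$ is $\tau(\ell)\phi_P$ restricted to a sublattice of index $\ell$. The indicator functions of these sublattices sum to $\one_T+\ell\one_{\ell T}$, which gives the claim.

If $\ell\mid N$, the sum is $\sum_{i\bmod\ell}\psi(x/N_2)\bar\tau((y-ix)/\ell)$. When $\ell\nmid N_2$, the coordinate $x$ is an $\ell$-adic unit on the support. Exactly one $i$ contributes, and we get $\tau(\ell)\phi_P$. When $\ell\mid N_2$, primitivity of $\tau$ makes the sum vanish unless $\ell$ divides $x/N_2$, and we get $\ell\psi(\ell)\phi_P(\cdot/\ell)$. This proves \eqref{eq:heckephi}.

Thus $\Eis_f|_{\sT}$ has eigenvalue $\tau(\ell)+\ell^{-1-r}\psi(\ell)$ at $\ell\ne p$. For $\ell=p$ we have $\phi^D=\tau(p)\phi_P$, and the $\sP_D$ with $D\ne C$ partition $\sT$. So the eigenvalue is $\tau(p)$. Applying $\Theta$ multiplies each eigenvalue by $\ell^{r+1}$.
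\end{proof}

\section{Restriction to the cusps}

Let $M$ be a sufficiently divisible multiple of $N$ prime to $p$. Let $B$ be the union of the rings $\cO_{L'}[[q^{1/M}]][1/pq]$ over finite extensions $L'/\Qp$. Each point $P$ of order $N$ gives a $B$-point $(\Tate(q),P,\mu_p)$ of $\Yb$. Write vectors as $\xi v_1+\eta v_2$, so that $\sT$ is the set where $\xi$ is a $p$-adic unit. The group $\Pi=\pi_1(B)$ acts by $(\xi,\eta)\mapsto(\xi,\eta+\nu(\gamma)\xi)$, where $\nu$ is the Kummer character of $q$. Let $\Pi_0\subset\Pi$ be the inertia group at $q=0$.

Kummer theory embeds the $p$-adic completion $\widehat{B^\times}$ in $\Hom(\Pi,\Zp)$. Every unit of $B$ is the product of a constant, a power of $q^{1/M}$, and an integral series with constant term $1$. Hence $\dlog=q\frac{d}{dq}\log$ extends to a map $\widehat{B^\times}\otimes L\to\CC_p[[q^{1/M}]]$. On $\Pi_0$, the character of $u$ is $\nu$ times the constant term of $\dlog u$.

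Let $\fc$ be a geometric cocycle for $\Eis_f|_{\sT}$. The function $\xi^{-2-r}$ is $\Pi$-invariant, and is a uniform limit of locally constant functions of $\xi$. So $\gamma\mapsto\fc(\gamma)(\xi^{-2-r})$ is the Kummer character of an element $u_P\in\widehat{B^\times}\otimes L$, a limit of Siegel units. Let $a_0(P)$ be the constant term of $\dlog u_P$.

\begin{lemma}\label{lem:qexp}\
\begin{enumerate}[(a)]
\item For $P=\zeta_N$, the coefficient of $q$ in $\dlog u_P$ is $-2N_2^{-2-r}G(\bar\tau)\ne0$.
\item Suppose $(r,\chi)\ne(0,1)$. For $P_0=\zeta_Nq^{-1/N_2}$ we have $r!\,a_0(P_0)=\cL(f)$. If $L_p(\chi\omega^{-r},r+1)=0$, then every $a_0(P)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $N>1$. Multiply (S3) over the $p$-part of $\eta$, using $\prod_{\zeta^{p^s}=1}(1-\zeta t)=1-t^{p^s}$. Since $\phi_P\,\xi^{-2-r}$ is even, the limit is
\[ u_P=q^{a_0(P)}\prod_{\xi\ge1,\ p\nmid\xi}\ \prod_{\eta\bmod N}\bigl(1-\zeta_N^\eta q^{\xi/N}\bigr)^{2\phi_P(\xi,\eta)\xi^{-2-r}}. \]
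For $P=\zeta_N$ we have $\phi_P(\xi,\eta)=\psi(\xi/N_2)\bar\tau(\eta)$. Summing over $\eta$ gives
\[ \dlog u_P=a_0(P)-2N_2^{-2-r}G(\bar\tau)\sum_{d,e\ge1,\ p\nmid d}\psi(d)d^{-1-r}\tau(e)q^{de}, \]
which proves (a).

For (b), let $h_P(\xi)$ be the mean of $\phi_P(\xi,\eta)$ over $\eta$. For periodic $h$, write $L(h,s)$ for the continuation of $\sum_{\xi\ge1}h(\xi)\xi^{-s}$. By (S3), the order in $q$ of $g(\phi_P\otimes\one_{\xi\in A})$ is $-L(h_P\one_A,-1)$, for $A\subset\Zp^\times$ compact open. Since $h_P$ has mean zero, the Kummer congruences \cite[Ch.~12]{Wa} show that the $k$-th moment of this measure is $-L(h_P\one_{\Zp^\times},-1-k)$. The limit of these moments, as $k\to-2-r$ in weight space, is $a_0(P)$.

We have $h_P(u\xi)=\chi(u)h_P(\xi)$ for $u$ prime to $N$. Hence $L(h_P\one_{\Zp^\times},s)$ is $(1-\chi(p)p^{-s})L(\chi,s)$ times a Dirichlet polynomial in primes dividing $N$. This proves the last assertion.

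For $P_0$, take $e_1=v_1$ and $e_2=v_2-N_1v_1$. Then $\phi_{P_0}(\xi,\eta)=\psi((\xi+N_1\eta)/N_2)\bar\tau(\eta)$, and so
\[ \sum_{\xi\bmod N}h_{P_0}(\xi)\zeta_N^{i\xi}=N_2^{-1}G(\psi)G(\bar\tau)\,\bar\psi(i)\tau(-i). \]
Put $l=N/N_\chi$, and let $\mu$ be the M\"obius function. Fourier inversion and the formula for imprimitive Gauss sums \cite[Lemma 3.1.3]{Mi} give
\[ h_{P_0}(\xi)=\frac{\psi(-1)G(\psi)G(\bar\tau)G(\bar\chi)}{NN_2}\sum_{d\mid(l,\xi)}d\,\mu(l/d)\,\bar\chi(l/d)\,\chi(\xi/d). \]
The Dirichlet series of the sum over $d$ is $l^{1-s}\prod_{\ell\mid N}(1-\bar\chi(\ell)\ell^{s-1})L(\chi,s)$. Taking the limit gives \eqref{eq:L}.

For $N=1$, do the same calculation with $\phi_P-d^2\phi_P(\cdot/d)$. It multiplies every coefficient by $1-d^{-r}$, which is the factor removed in \eqref{eq:extend}.
\end{proof}

\begin{lemma}\label{lem:cobound}
Let $\Pi'$ be $\Pi$ or $\Pi_0$. Suppose that $\Theta\fc(\gamma)=(\gamma-1)\mu$ for all $\gamma\in\Pi'$, with $\mu\in\cD_r(\sT)[1/p]$. Then $\rho_r(\mu)=\mu(\eta^r)v_2^r$, and
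\[ r!\,\fc(\gamma)(\xi^{-2-r})=\mu(\eta^r)\,\nu(\gamma)\qquad(\gamma\in\Pi'). \]
\end{lemma}

\begin{proof}
Put $\Phi_i=\xi^{r-i}\eta^i$, so that $\Phi_i\circ\gamma=\xi^r(\eta/\xi+\nu(\gamma))^i$. For $i\le r$ we have $\partial\Phi_i=0$, and thus $\mu(\Phi_i\circ\gamma-\Phi_i)=0$. As $\nu$ is non-zero on $\Pi'$, induction gives $\mu(\Phi_i)=0$ for $i<r$. This is the first claim. Since $\partial\Phi_{r+1}=(r+1)!\,\xi^{-2-r}$, evaluation on $\Phi_{r+1}$ gives the second.
\end{proof}

\begin{theorem}\label{thm:nonzero}
The class $\cE_f$ is non-zero.
\end{theorem}

\begin{proof}
Otherwise Lemma \ref{lem:cobound} applies with $\Pi'=\Pi$. Then $u_P$ lies in the line spanned by $q$, so $\dlog u_P$ is constant. This contradicts Lemma \ref{lem:qexp}(a).
\end{proof}

\section{$p$-adic families}

\subsection{The tautological class}
Let $U$ be a small open disc around $r$, with universal character $\hk$ and parameter $X$. The slope $\le r+1$ part of $H^1(\Yb,\sD_\hk)$ is a finite free module whose formation commutes with specialisation \cite[\S3]{AIS}, \cite[\S4]{LZ}. After shrinking $U$, the generalised $f_\beta$-eigenspace in weight $r$ lifts to a Hecke summand $V(\hf)$, which has a free Galois-stable lattice. Its fibres at integers $k>r$ are classical, and are cuspidal because their slope is neither $0$ nor $k+1$. Under the hypotheses of \cite{LR} this is their module $V(\hf)$.

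By Lemma \ref{lem:HS}, the inclusion of $V(\hf)$ in $H^1(\Yb,\sD_\hk)$ defines a class in $H^1(Y,\sD_\hk\otimes V(\hf)^\vee)$. Applying $\uu\mapsto\tilde\uu$ gives the \emph{tautological class}
\[ \uu_\hf\in H^1\bigl(Y_1(N),\cD_\hk\otimes V(\hf)^\vee(-\hk)\bigr). \]
Any Coleman family $\hg$ likewise has classes $\uu_\hg$ and $\uu_\hg^c$. The second has compact support, and is formed from the $\hg$-part $V^c(\hg)$ of $H^1_c$.

By Proposition \ref{prop:hecke} and Theorem \ref{thm:nonzero}, reduction modulo $X$ followed by evaluation at $\cE_f$ is a Galois-equivariant surjection $\spc\colon V(\hf)^\vee\to L(\psi^{-1})$. It factors through the fibre at the point $f_\beta$ of the eigencurve.

\begin{proposition}\label{prop:taut}
We have $\spc\uu_\hf=\Theta\Eis_f$ in $H^1(Y_1(N),\cD_r(-r)\otimes\psi^{-1})$.
\end{proposition}

\begin{proof}
On $Y$, the specialised tautological class and $\Theta\Eis_f|_{\sT}$ both have geometric class $\cE_f$. They are equal by Lemma \ref{lem:HS}. Now use Lemma \ref{lem:spread}(a).
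\end{proof}

\subsection{The non-critical case}\label{sec:noncrit}
For the rest of Part A we impose the hypotheses of \cite{LR}. The first is $p$-decency: $r>0$, or $\chi(\ell)\ne1$ for all $\ell\mid Np$. The second is non-criticality: the generalised $f_\beta$-eigenspace of overconvergent forms is a line. We use the following results of \cite[\S\S A4--A6]{LR}.
\begin{itemize}
\item The fibre $V(f_\beta)$ of $V(\hf)$ is two-dimensional. The map $\rho_r$ sends it onto the line $H^1(\Yb,\sV_r)[f_\beta]$.
\item The compactly supported analogue $V^c(f_\beta)$ surjects onto the line $H^1_c(\Yb,\sV_r)[f_\beta]$. Forgetting supports induces an isomorphism $\iota$ from this line onto $\ker\rho_r\subset V(f_\beta)$.
\item Poincar\'e duality extends to an identification of their module $V(\hf)^*$ with $V(\hf)^\vee$. Their projection to $\psi^{-1}$ is then the transpose of $\iota$.
\end{itemize}

A compactly supported class is represented by a cocycle $\fc'$ together with an element $\mu$ at each cusp, such that $\fc'(\gamma)=(\gamma-1)\mu$ on the inertia group. The line $H^1_c(\Yb,\sV_r)[f_\beta]$ dies in $H^1$. Its elements are therefore represented by the zero cocycle and an invariant vector at each cusp. At $(\Tate(q),P,\mu_p)$, write this vector as $b(P)v_2^r$. If $r=0$ there is a common additive ambiguity, which we remove by requiring $\sum_Pb(P)=0$.

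\begin{theorem}\label{thm:const}
We have $\cL(f)\ne0$. There is a unique $\mathfrak b_f\in H^1_c(\Yb,\sV_r)[f_\beta]$ with $b(P_0)=1$, and
\[ \cE_f=\cL(f)\,\iota(\mathfrak b_f). \]
\end{theorem}

\begin{proof}
Since $\rho_r\cE_f=0$, the class $\cE_f$ lifts to some $v\in V^c(f_\beta)$, and $\cE_f=\iota(\rho_rv)$. Represent $v$ by the cocycle $\Theta\fc$ and elements $\mu$ at the cusps. Then $\rho_rv$ is represented by zero and the vectors $\rho_r(\mu)$. Lemma \ref{lem:cobound} for $\Pi_0$ gives
\[ b(P)=r!\,a_0(P). \]
For $r=0$ this satisfies our normalisation, because $\sum_P\phi_P=0$. Indeed, the sum is a multiple of the $\SL_2(\ZZ/N)$-average of $\phi_P$. This equals the $\GL_2(\ZZ/N)$-average, as the two groups have the same orbits on vectors. The latter vanishes since the diagonal torus acts on $\phi_P$ by a non-trivial character.

Suppose $\cL(f)=0$. By decency the $L$-value in \eqref{eq:L} vanishes, so all $b(P)$ vanish by Lemma \ref{lem:qexp}(b). Then $\rho_rv$ is supported at cusps with $C\ne\mu_p$. On such boundary classes only $D=\mu_p$ contributes to $U_p$, and $\lambda_D^\vee v_2=v_2$, so $U_p$ has finite order. As $\beta$ is not a root of unity, $\rho_rv=0$. This contradicts Theorem \ref{thm:nonzero}.

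Hence $b(P_0)=\cL(f)\ne0$, and $\mathfrak b_f=\cL(f)^{-1}\rho_rv$.
\end{proof}

We define $\pr\colon V(\hf)^\vee\to L(\psi^{-1})$ to be evaluation at $\iota(\mathfrak b_f)$.

\section{$p$-adic Hodge theory}

By \cite[\S A8]{LR}, the $(\varphi,\Gamma)$-module of $V(\hf)^*$ has a rank one submodule $\cF^+$ with free quotient. Its twist $\cF^+(-1-\hk)$ has a crystalline generator $e$, dual to their $b_\hf^+$. Their meromorphic function $c_\hf$ is characterised by
\[ \langle e_k,\omega_{f_k}\rangle=c_\hf(k)^{-1} \]
at classical cuspidal specialisations $f_k$. In all three of their theorems, $n$ is the order of $c_\hf$ at $r$.

\begin{theorem}\label{thm:n}
The function $c_\hf$ is a unit at $r$. Thus the Eichler--Shimura isomorphism of \cite[\S C1.8]{LR} has no pole.
\end{theorem}

\begin{proof}
Andreatta, Iovita and Stevens construct a map from $H^1(\Yb,\sD_\hk)(1+\hk)$ to overconvergent forms of weight $\hk+2$ over $\CC_p$, compatible with specialisation. At an integer $k\ge0$ it is $\rho_k$ followed by Faltings' Hodge--Tate projection onto classical forms of weight $k+2$. This compatibility requires no bound on the slope; see \cite{AIS} and \cite[Theorem 1.0.4(2) and the following remark]{RC}. Restrict this map to $V(\hf)$, pass to a small affinoid disc, and take the coefficient of $q$. We obtain
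\[ \Psi\in V(\hf)^\vee(-1-\hk)\mathbin{\hat\otimes}\CC_p. \]

The image $\bar e$ of $e$ in the Sen module lies in the same space. It vanishes nowhere, since $e$ is part of a basis of the $(\varphi,\Gamma)$-module.

At a classical cuspidal point, $\Psi_k$ and $\bar e_k$ are linear forms on $V(f_k)(1+k)\otimes\CC_p$. Both kill the Hodge--Tate summand of non-zero weight. The other summand is spanned by $\omega_{f_k}$, on which their values are $1$ and $c_\hf(k)^{-1}$. So $\Psi_k=c_\hf(k)\bar e_k$, and $\Psi=c_\hf\bar e$ by density.

It remains to see that $\Psi_r\ne0$. The map $\rho_r$ sends $V(f_\beta)$ onto $H^1(\Yb,\sV_r)[f_\beta]$. After tensoring with $\CC_p$, Faltings' projection sends this line onto $\CC_pf_\beta$. Finally $a_1(f_\beta)=1$.
\end{proof}

\part{Euler systems: background}

We now write the Euler systems in terms of tautological classes. These are known constructions, recast so that they make sense at $f_\beta$ without any hypothesis.

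\section{Double and triple products}

For characters $a,b,c$ of $\Zp^\times$, define a function on $\sP^3$ by
\[ \Delta_{a,b,c}(x,y,z)=\langle y,z\rangle^a\langle z,x\rangle^b\langle x,y\rangle^c \]
if all three pairings are units, and by $0$ otherwise. On each product of three discs it is given by an element of $R\langle t_1,t_2,t_3\rangle$. So it defines a continuous equivariant trilinear map $\cD_{b+c}\times\cD_{c+a}\times\cD_{a+b}\to R(a+b+c)$.

Let $Z$ be a modular curve of level prime to $p$ over a number field $F$. Let $\uu_1,\uu_2,\uu_3$ be degree one classes on $Z$ with coefficients in these three sheaves, tensored with $W_1,W_2,W_3$. Suppose one of them has compact support. Take their cup product, pair with $\Delta_{a,b,c}$, and apply the trace $H^3_c(Z,W(1))\to H^1(F,W)$. This gives
\[ I_{a,b,c}(\uu_1,\uu_2,\uu_3)\in H^1\bigl(F,W_1\otimes W_2\otimes W_3(a+b+c-1)\bigr). \]
The construction commutes with change of $R$ and of the $W_i$. Moreover
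\begin{equation}\label{eq:cyclic}
I_{a,b,c}(\uu_1,\uu_2,\uu_3)=I_{b,c,a}(\uu_2,\uu_3,\uu_1).
\end{equation}

Let $\hg,\hh$ be Coleman families with weight characters $\hk_2,\hk_3$. Take $Z$ covering $Y_1(N)$, and pull back $\uu_\hf$ and $\Eis_f$ along the natural map. Pull back $\uu^c_\hg$ and $\uu_\hh$ along any degeneracy maps of level prime to $p$. Let $\phi'$ be a Schwartz function of integral zero defined over $Z$. Let $\hj$ be the cyclotomic variable, and choose $\bt$ with $2\bt=\hk+\hk_2+\hk_3$ when $\hh$ is involved.

\begin{definition}
The Beilinson--Flach and diagonal classes of $\hf$ are
\begin{align*}
\kappa(\hf,\hg)&=I_{\hk_2-\hj,\,\hk-\hj,\,\hj}\bigl(\uu_\hf,\uu^c_\hg,\Eis(\phi')\bigr),\\
\kappa(\hf,\hg,\hh)&=I_{\bt-\hk,\,\bt-\hk_2,\,\bt-\hk_3}\bigl(\uu_\hf,\uu^c_\hg,\uu_\hh\bigr).
\end{align*}
Their coefficients are $V(\hf)^\vee\otimes V^c(\hg)^\vee(-\hj)$ and $V(\hf)^\vee\otimes V^c(\hg)^\vee\otimes V(\hh)^\vee(-1-\bt)$. Along $\hk=r$ we also put
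\begin{align*}
\BK_f(\hg)&=I_{\hk_2-\hj+r+1,\,-1-\hj,\,\hj-r-1}\bigl(\Eis_f,\uu^c_\hg,\Eis(\phi')\bigr),\\
\BF_f(\hg,\hh)&=I_{\hk_3-\bt-1,\,\hk_2-\bt-1,\,\bt+1}\bigl(\uu^c_\hg,\uu_\hh,\Eis_f\bigr).
\end{align*}
\end{definition}

Thus $\BF_f(\hg,\hh)$ is the Beilinson--Flach class of $\hg\times\hh$ at $\hj=\bt+1$, with Schwartz function $\phi_P$. The class $\BK_f(\hg)$ has coefficients in $V^c(\hg)^\vee(\psi^{-1})(-\hj)$, and is a Beilinson--Kato class. Indeed, on the set of bases $(x,z)$ of $\sH$, the product $\Eis_f\cup\Eis(\phi')$ is the norm-compatible system of Chern classes of Kato's symbols in Siegel units. The kernel performs the twist of \cite[\S8.4]{Ka}, and pairing with $\uu_\hg^c$ projects to $\hg$.

\section{Heegner classes and elliptic units}\label{sec:CM}

Let $\fo=\ZZ[\vartheta]$ be any order in an imaginary quadratic field $K$, with embeddings $\sigma,\bar\sigma$ into $L$. Let $(E,P)\in Y_1(N)(F)$ have endomorphism ring $\fo$, with $F\supset K$. Choose a generator $x_0$ of $\sH$ over $\fo_p=\fo\otimes\Zp$. Then $G_F$ acts through a character $\varrho\colon G_F\to\fo_p^\times$. Put
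\[ \delta=(\sigma\vartheta-\bar\sigma\vartheta)/\langle x_0,\vartheta x_0\rangle. \]

Let $\Xi\colon\fo_p^\times\to R^\times$ be a character restricting to $w$ on $\Zp^\times$. Near $1$ it equals $\sigma^A\bar\sigma^{\dot w-A}$ for some $A\in R[1/p]$, and we put $\log^{[r+1]}(\Xi)=A(A-1)\cdots(A-r)$. Define $\Phi_\Xi(ux_0)=\Xi(u)$ for $u\in\fo_p^\times$, and $\Phi_\Xi=0$ on the rest of $\sP$. For large $m$ it lies in $A_w$. Pulling back to $(E,P)$ and evaluating on $\Phi_\Xi$ gives
\[ J_\Xi\colon H^1(Y_1(N),\cD_w\otimes W)\longrightarrow H^1\bigl(F,W\otimes(\Xi\circ\varrho)\bigr). \]

\begin{definition}
For $w=\hk$, the Heegner class is $\kappa(\hf,E,\Xi)=J_\Xi(\uu_\hf)$. For $w=-2-r$, we put $\EU_f(E,\Xi)=J_\Xi(\Eis_f)$.
\end{definition}

By construction, $\EU_f(E,\Xi)$ is the twist by $\Xi$ of the norm-compatible system of elliptic units obtained by evaluating our Siegel units at $E$.

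\section{Comparison with the usual classes}

This section is not needed for Theorem \ref{thm:1}; it translates that theorem into the notation of \cite{LR}. On $Y_1(M)$, let $\phi_{M,d}$ be the indicator function of $P+MT$ at the primes not dividing $dp$, tensored with $d^2\one_T-\one_{d^{-1}T}$ at those dividing $d$. It has integral zero, and its Siegel units are the values of ${}_d\theta_E$.

\begin{proposition}\label{prop:compare}
Under the hypotheses of \cite{LR}, with $V(\hf)^\vee=V(\hf)^*$, the following hold.
\begin{enumerate}[(a)]
\item For $Z=Y_1(M)$ a common tame level and $\phi'=\phi_{M,d}$, our $\kappa(\hf,\hg)$ is their ${}_d\kappa(\hf,\hg)$, up to a sign on each component.
\item With the same degeneracy maps, our $\kappa(\hf,\hg,\hh)$ is theirs, up to a root of unity.
\item For their CM point and a suitable $x_0$, the corestriction of $\kappa(\hf,E,\Xi)$ to $K$ is their $\kappa(\hf,K)$, up to sign and the normalisation of corestriction.
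\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to compare at a Zariski-dense set of classical cuspidal points. Indeed, a class vanishing on such a set is torsion. Non-zero torsion would force $H^0$ of the fibres to be non-zero along a divisor, and on that divisor a Sen weight would vanish. For small weight discs, each component of this locus has a dense set of points where the fibre is pure of non-zero weight. So there is no torsion.

At cuspidal points all tautological classes lift to compact support. By the projection formula, pairing their pullbacks with a class on a subvariety gives, up to sign, the eigenspace projection of the Abel--Jacobi image of its pushforward.

(a) Take integers $0\le j\le\min(k,k_2)$, and let $\alpha_1,\alpha_2$ be the $U_p$-eigenvalues. Decompose $I$ according to the line $C$ spanned by $z$ modulo $p$. It becomes a trace from level $\Gamma_1(M)\cap\Gamma_0(p)$, with $x,y\in\sT$ and $z\in\sP_C$. Let $I'$ be the same expression without the condition that $\langle x,y\rangle$ be a unit, so that its kernel $\Delta'$ is a polynomial.

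The difference $I'-I$ comes from $x,y\in\sP_D$ with $D\ne C$. Apply Lemma \ref{lem:spread}(b) in these two variables, and use
\[ \Delta'(\lambda_D^\vee x,\lambda_D^\vee y,z)=p^j\Delta'(x,y,\lambda_Dz). \]
For fixed $D$, the sets $\lambda_D\sP_C$ with $C\ne D$ partition $\sP_{E[p]/D}$, and $\lambda_D$ preserves $\phi_{M,d}$. Thus \eqref{eq:isog} gives $I=(1-p^j/\alpha_1\alpha_2)I'$.

The Clebsch--Gordan map of \cite[\S3.2]{KLZ} has kernel $\pm j!\binom kj\binom{k_2}j\Delta'$. Hence $I$ is the $d$-smoothed Rankin--Eisenstein class of level $Mp$, multiplied by
\[ \pm\Bigl(1-\frac{p^j}{\alpha_1\alpha_2}\Bigr)\Big/\,j!\binom kj\binom{k_2}j. \]
This is the interpolation formula of \cite[Theorem 5.4.2]{LZ}.

(b) The class of \cite[\S8.1]{BSV} is the Abel--Jacobi image of $\Delta$ restricted to $\sP_C\times\sT\times\sT$, followed by the Atkin--Lehner operator at $p$ in the first variable and division by $\alpha_1$. Decompose $I$ according to the line of $x$. By Lemma \ref{lem:spread}(b), we obtain the same operations. Conventions for the pairing and the Atkin--Lehner operator account for the root of unity.

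(c) Take $\Xi=\sigma^a\bar\sigma^b$ with $a,b\ge0$ and $a+b=k$. On its support, $\Phi_\Xi(x)$ is the pairing of $x^k$ with $\binom ka^{-1}e^{[a,b]}$, where $e^{[a,b]}$ is the CM vector of \cite[\S3.3]{JLZ}. The support is the union of the $\sP_D$ for which $E/D$ has conductor $p$. By Lemma \ref{lem:spread}(b), our class is $\alpha_1^{-1}\binom ka^{-1}$ times the sum of the generalised Heegner classes of these curves. This is how the family of \cite[\S5]{JLZ} specialises.
\end{proof}

\part{Specialisation at the Eisenstein point}

\section{Differentiating the kernels}

\begin{lemma}\label{lem:bol}\
\begin{enumerate}[(a)]
\item If $b+c=r$, then $\partial_x\Delta_{a,b,c}=\log^{[r+1]}(c)\,\Delta_{a+r+1,\,b-r-1,\,c-r-1}$.
\item If $\Xi$ restricts to $r$ on $\Zp^\times$, then $\partial\Phi_\Xi=\delta^{r+1}\log^{[r+1]}(\Xi)\,\Phi_{\Xi\Nm^{-r-1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The supports are open and closed, so we may compute on them. We have the identity of power series
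\[ (1+st)^A(1+s't)^{r-A}=\sum_{i\ge0}\binom Ai(s-s')^i\,t^i(1+s't)^{r-i}. \]
The terms with $i\le r$ are polynomials of degree at most $r$, and those with $i>r+1$ vanish to order greater than $r+1$. So the $(r+1)$-st derivative at $t=0$ is $A(A-1)\cdots(A-r)(s-s')^{r+1}$.

For (a), use the basis $(x,z)$. Then $\Delta(x+tz,y,z)/\Delta(x,y,z)$ has this form, with $A=\dot c$, $s=\langle z,y\rangle/\langle x,y\rangle$ and $s'=0$. Dividing by $\langle x,z\rangle^{r+1}$ gives
\[ \partial_x\Delta=\log^{[r+1]}(c)\left(\frac{\langle y,z\rangle}{\langle z,x\rangle\langle x,y\rangle}\right)^{r+1}\Delta. \]

For (b), at $x=ux_0$ use the basis $(x,\vartheta x)$. Then $s=\sigma\vartheta$, $s'=\bar\sigma\vartheta$, and $\langle x,\vartheta x\rangle=\Nm(u)\langle x_0,\vartheta x_0\rangle$.
\end{proof}

\begin{proposition}\label{prop:parts}
Let $b+c=\hk$, and let $\uu_2,\uu_3$ be any classes on $Z$ of the appropriate weights, one with compact support. Then, along $X=0$,
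\[ \spc I_{a,b,c}(\uu_\hf,\uu_2,\uu_3)=\log^{[r+1]}(c)\;I_{a+r+1,\,b-r-1,\,c-r-1}(\Eis_f,\uu_2,\uu_3). \]
\end{proposition}

\begin{proof}
By functoriality and Proposition \ref{prop:taut}, the left side is $I_{a,b,c}(\Theta\Eis_f,\uu_2,\uu_3)$. Precomposing the trilinear map of $\Delta_{a,b,c}$ with $\Theta$ gives the trilinear map of $\partial_x\Delta_{a,b,c}$. Now apply Lemma \ref{lem:bol}(a).
\end{proof}

\begin{remark}
Since $Z$, $F$, $\uu_2$ and $\uu_3$ are arbitrary, the formula applies to all test vectors and to every tame layer of an Euler system, with the same map $\spc$.
\end{remark}

\section{Degeneration of Beilinson--Flach elements and diagonal cycles}

\begin{theorem}\label{thm:BF}
For any Coleman families $\hg$ and $\hh$,
\[ \spc\kappa(\hf,\hg)=\log^{[r+1]}(\hj)\BK_f(\hg),\qquad
\spc\kappa(\hf,\hg,\hh)=\log^{[r+1]}(\bt-\hk_3)\BF_f(\hg,\hh). \]
\end{theorem}

\begin{proof}
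The first formula is Proposition \ref{prop:parts} with $(a,b,c)=(\hk_2-\hj,\hk-\hj,\hj)$.

For the second, take $(a,b,c)=(\bt-\hk,\bt-\hk_2,\bt-\hk_3)$. Along $X=0$ we have $2\bt=r+\hk_2+\hk_3$, so the new exponents are $(\bt+1,\hk_3-\bt-1,\hk_2-\bt-1)$. By \eqref{eq:cyclic}, the resulting class is $\BF_f(\hg,\hh)$.
\end{proof}

The logarithm in \cite[\S C2]{LR} is $\log^{[r+1]}(\bt-\hk_2)$, which is $(-1)^{r+1}$ times ours.

\section{Degeneration of Heegner classes}

\begin{theorem}\label{thm:Heeg}
For any CM point $(E,P)$ and any $\Xi$ restricting to $\hk$,
\[ \spc\kappa(\hf,E,\Xi)=\delta^{r+1}\log^{[r+1]}(\Xi)\,\EU_f(E,\Xi\Nm^{-r-1}). \]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:taut}, the left side is $J_\Xi(\Theta\Eis_f)$. This is the pullback of $\Eis_f$ evaluated on $\partial\Phi_\Xi$. Apply Lemma \ref{lem:bol}(b).
\end{proof}

Proposition \ref{prop:hecke} and Theorems \ref{thm:nonzero}, \ref{thm:BF} and \ref{thm:Heeg} together prove Theorem \ref{thm:1}.

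\section{Leading terms}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Theorem \ref{thm:n} gives $n=0$. Theorem \ref{thm:const} gives $\cL(f)\ne0$ and $\spc=\cL(f)\pr$.
\end{proof}

So the leading terms $\hat\kappa^*$ of \cite{LR} are the plain specialisations $\hat\kappa=\pr\kappa$. With the identifications of Proposition \ref{prop:compare}, each equals $\cL(f)^{-1}$ times the corresponding right-hand side in Theorem \ref{thm:1}. For instance, if $f$ has level one and $\zeta_p(r+1)=L_p(\omega^{-r},r+1)$ is non-zero, then
\[ \pr\kappa(\hf,\hg)=-\frac{\log^{[r+1]}(\hj)}{r!\,\zeta_p(r+1)}\,\BK_f(\hg). \]

\end{document}
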